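\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Cosmological Constant, Inflaton, and Adiabatic Dark Matter with Calculable Abundance from Poincar\'e Gauge Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a model of Poincar\'e gauge gravity whose two spin-$0$ torsion modes account quantitatively for inflation and for all of the dark matter, in the presence of a cosmological constant and the minimally coupled standard model.
The torsion equations are solved exactly on an arbitrary spacetime.
The scalar drives inflation with $n_s\simeq0.969$ and $r\simeq0.008$, and reheats the universe.
Its motion also erases the initial value and the fluctuations of the pseudo-scalar.
The dark matter density is then fixed by the pseudo-scalar mass and the Barbero-Immirzi parameter, with negligible isocurvature, for masses from $10^{-16}$ to $10^{-3}\,$eV.
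The same formulas exclude light pseudo-scalar dark matter in the quadratic model proposed earlier for this unification.
\end{abstract}

\maketitle

Standard cosmology needs an inflaton, cold dark matter and a cosmological constant, and neither general relativity (GR) nor the standard model (SM) explains where they come from.
Observations now ask much more of a common explanation than three candidates.
It has to give the measured primordial spectrum, a hot universe with little extra radiation, and the right amount of dark matter with adiabatic perturbations \cite{Planck,ACT,BK,Neff}.
Poincar\'e gauge gravity (PGG) \cite{Hehl} is an economical place to look, since its Lorentz connection contains a scalar and a pseudo-scalar that can propagate consistently \cite{YoNester,BJMT}.
Zhang, Zhu and Wang \cite{ZZW} proposed that these modes are the inflaton and the dark matter, while the cosmological constant accompanies the breaking of the Poincar\'e group to the Lorentz group.
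They supported this ``minimum model'' with a numerical solution for the homogeneous background, and left the perturbations and the coupling to the SM open.
The two roles have otherwise mostly been studied separately.
There are successful models of inflation from torsion \cite{AM,Salvio,HHM,MMN}, and there is work on axion-like modes and dark matter in theories with an independent connection \cite{CMM,KSZ,Nakayama,MN}.
In the closest of these dark matter studies \cite{CMM,Nakayama}, the relic density depends on a free initial displacement, and isocurvature limits the inflationary Hubble rate to about $10^{-5}$ of that displacement \cite{Nakayama}.

This letter presents a PGG model that meets all of the above demands at once, with no fields beyond those of Ref.~\cite{ZZW} and the SM.
Two ideas are borrowed from axion cosmology: a kinetic term that is large during inflation suppresses isocurvature \cite{LindeLyth,recentiso}, and inflation can select the misalignment \cite{DAMP}.
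We show that torsion produces both effects, and that it can switch off the decay of the inflaton into dark radiation at the same time.
The reduction of the action is exact.
The observables are derived analytically, at tree level and at leading order in slow roll.

\textit{Cosmological constant and the matter sector.}---
Once the Poincar\'e group is broken to the Lorentz group, the square of the canonical $1$-form is an allowed term in the Lagrangian, and it is a constant \cite{SW,ZZW}.
We adopt this origin of the vacuum energy $\lambda>0$ and write
\begin{equation}
S=\int d^4x\,e\,(L_G+L_{SM}-\lambda).
\end{equation}
The signature is $(-+++)$, and $M=2.435\times10^{18}\,$GeV is the reduced Planck mass.
We split the torsion into vector, axial and tensor parts,
\begin{equation}
T_{\mu\nu\rho}=v_\mu g_{\nu\rho}-v_\nu g_{\mu\rho}-2\epsilon_{\mu\nu\rho\sigma}s^\sigma+q_{\mu\nu\rho}.
\end{equation}
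The SM is minimally coupled.
It feels torsion only through the term $\frac32s_\mu J_5^\mu$, where $J_5^\mu$ is the axial current of the fermions \cite{Shapiro}.
The curvature scalar and its dual $\tilde R=\frac12\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}$ have the standard decompositions (see, e.g., Ref.~\cite{HHM})
\begin{align}
R&=\mathring R+6\nabla\!\cdot\!v-6v^2+6s^2+\tfrac12q^2,\nonumber\\
\tilde R&=6\nabla\!\cdot\!s-12\,v\!\cdot\!s+\tfrac12q\!\cdot\!q^*.\label{dec}
\end{align}
Here $\mathring R$ and $\nabla$ belong to the Levi-Civita connection, and the star is the dual on the antisymmetric pair of indices.

\textit{An extended model.}---
We take the gauge Lagrangian
\begin{align}
L_G={}&b_0\big(R+\gamma^{-1}\tilde R\big)+6A_1v^2+6A_2s^2+\tfrac{b_0}{2}q^2\nonumber\\
&+\tfrac{B_1}{36}\big(R+6c_1v^2\big)^2+\tfrac{B_2}{36}\big(\tilde R+12c_2\,v\!\cdot\!s\big)^2,\label{LG}
\end{align}
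with $b_0=M^2/2$ and $B_1,B_2>0$.
It is a polynomial in the two field strengths, with operators of dimension at most four.

For $c_1=c_2=\gamma^{-1}=0$ this is the minimum model, with the same parameters as in Ref.~\cite{ZZW}.
Indeed, the curvature combinations multiplying $B_1/9$ and $B_2/9$ there are $(R^2-\mathcal G)/4$ and $\tilde R^2/4$, where $\mathcal G$ is the Euler density.
We have added the Holst term \cite{Holst}, with Barbero-Immirzi parameter $\gamma$, and one torsion bilinear inside each square.
Shifted squares of this kind were used for single-field inflation in Ref.~\cite{HHM}.
Only the Holst term violates parity.

The quadratic theory is known to be equivalent to a bi-scalar theory \cite{BJMT}.
We now reduce (\ref{LG}) by the same method, and diagonalize the result exactly.
With auxiliary fields $\chi$ and $\xi$, the second line of (\ref{LG}) is equivalent to
\begin{gather}
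(\chi-b_0)(R+6c_1v^2)+\xi(\tilde R+12c_2\,v\!\cdot\!s)-U,\nonumber\\
U=9(\chi-b_0)^2/B_1+9\xi^2/B_2.
\end{gather}
Varying the connection at fixed tetrad amounts to varying $v$, $s$ and $q$.
The equation for $q$ is $(\chi+b_0)q+(\xi+b_0/\gamma)q^*=0$.
Since $q^{**}=-q$, it gives $q=0$ whenever $\chi>0$.
For $c_2\neq1$ we define
\begin{align}
\nu&=c_2-1,& u&=A_1-\chi+c_1(\chi-b_0),\nonumber\\
\zeta&=\xi-b_0/(\nu\gamma),& w&=A_2+\chi.\label{uw}
\end{align}
Inserting (\ref{dec}) and integrating by parts, we find
\begin{align}
L_G={}&\chi\mathring R-U-6v\!\cdot\!\partial\chi-6s\!\cdot\!\partial\zeta\nonumber\\
&+6uv^2+12\nu\zeta\,v\!\cdot\!s+6ws^2.\label{aux}
\end{align}
The remaining torsion equations are linear and algebraic.
With $W=w-\nu^2\zeta^2/u$, their solution is
\begin{equation}
v_\mu=\frac{\partial_\mu\chi-2\nu\zeta s_\mu}{2u},\qquad s_\mu=\frac{D_\mu\zeta}{2W},
\end{equation}
where $D_\mu\zeta=\partial_\mu\zeta-\nu\zeta\,\partial_\mu\chi/u$. Hence
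\begin{equation}
L_G=\chi\mathring R-\frac{3(\partial\chi)^2}{2u}-\frac{3(D\zeta)^2}{2W}-U.
\end{equation}
The $1$-form $D\zeta$ has an integrating factor. Setting
\begin{equation}
\zeta=\sqrt{\frac{w_0}{3}}\,e^{Q}\theta,\qquad Q=\nu\int_{b_0}^{\chi}\frac{d\chi}{u},
\end{equation}
gives $D_\mu\zeta=\sqrt{w_0/3}\,e^Q\partial_\mu\theta$.
A subscript $0$ on a function of $\chi$ denotes its value at $\chi=b_0$.

Finally we put $x=\chi/b_0$ and pass to the metric $g^E_{\mu\nu}=xg_{\mu\nu}$, which adds $-\frac32b_0(\partial\ln x)^2$ to the Lagrangian.
Including $\lambda$, the result is
\begin{equation}
L_E=\frac{M^2}{2}R_E-\frac{3M^2\alpha}{4x^2}(\partial x)^2-\frac{K}{2}(\partial\theta)^2-V,\label{LE}
\end{equation}
with kinetic functions
\begin{align}
\alpha&=1+\frac{\chi}{u},&K&=\frac{f^2}{1-\theta^2/\theta_c^2},\nonumber\\
f^2&=\frac{w_0\,e^{2Q}}{x\,w},&\theta_c^2&=\frac{3u}{\nu^2xf^2},\label{kin}
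\end{align}
and potential
\begin{gather}
V=\frac{V_0(x-1)^2+\frac12m_f^2(e^Q\theta-\theta_0)^2+\lambda}{x^2},\label{V}\\
V_0=\frac{9M^4}{4B_1},\quad m_f^2=\frac{6w_0}{B_2},\quad\theta_0=-\frac{b_0}{\nu\gamma}\sqrt{\frac{3}{w_0}}.\nonumber
\end{gather}
No symmetry or weak-field expansion has been used.
We work where $\chi,u,w>0$.
There the full nonlinear theory is GR with two scalars, and it is ghost-free precisely when
\begin{equation}
|\theta|<\theta_c(x).\label{healthy}
\end{equation}

The minimum of (\ref{V}) lies at $x=1+\lambda/V_0$, $e^Q\theta=\theta_0$, and has energy $\lambda V_0/(V_0+\lambda)$.
Since $\lambda\ll V_0$, it is a de Sitter vacuum with $x\simeq1$ and $\Lambda\simeq\lambda/M^2$, in which the two metrics agree.
For $m_f\ll m_h$ and $|\theta_0|\ll\theta_c(1)$, the particle masses are $m_f$ and
\begin{equation}
m_h=M\sqrt{3/(\alpha_0B_1)}.\label{mh}
\end{equation}
Fermions are included by the replacement $D_\mu\zeta\to D_\mu\zeta-\frac14J_{5\mu}$.
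They therefore couple to $\theta$ only through terms containing $\partial_\mu\theta$, suppressed by $w_0^{-1/2}$.
A constant $\theta$ drops out of the Dirac operator, so QCD gives it no axion potential.

\textit{Cosmic dynamics.}---
Consider a flat Friedmann-Lema\^itre-Robertson-Walker metric $g^E$ with scale factor $a$ and Hubble rate $H$.
At early times $m_f$ and $\lambda$ are negligible.
Because (\ref{LE}) is diagonal and $\alpha$ does not depend on $\theta$, any constant $\theta=\theta_i$ then solves the equations exactly.
What remains is single-field inflation, with canonical field $d\varphi=M\sqrt{3\alpha/2}\,dx/x$ and potential $V_0(1-1/x)^2$.
The slow-roll parameter $\epsilon=\frac12M^2(V_\varphi/V)^2$ and the number of remaining e-folds are
\begin{equation}
\epsilon=\frac{4}{3\alpha(x-1)^2},\qquad N=\frac34\int_{x_e}^x\alpha\,\frac{x-1}{x}\,dx,\label{N}
\end{equation}
where $\epsilon(x_e)=1$.
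On this background $\delta\theta$ does not mix with the curvature perturbation.
The usual formulas $A_s=V/(24\pi^2M^4\epsilon)$, $r=16\epsilon$ and $1-n_s=d\ln A_s/dN$ give
\begin{gather}
A_s=\frac{9\alpha(x-1)^4}{128\pi^2B_1x^2},\qquad r=\frac{64}{3\alpha(x-1)^2},\nonumber\\
1-n_s=\frac{4}{3\alpha(x-1)}\left[\frac{2(x+1)}{x-1}+\frac{x\alpha'}{\alpha}\right].\label{spec}
\end{gather}
A prime denotes $d/dx$, and the right sides are evaluated at $x_*$, where the pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$ leaves the horizon.

After inflation, $x-1\simeq\sqrt{2/(3\alpha_0)}\,\varphi/M$ oscillates and decays.
Take a light real scalar $\psi$ with kinetic term $-\frac12F(x)^2(\partial\psi)^2$ and $F(1)=1$.
The amplitude for $\varphi\to\psi\psi$ has modulus $|F'(1)|\sqrt{2/(3\alpha_0)}\,m_h^2/M$, so the width is $F'(1)^2\,\Gamma_h$, where
\begin{equation}
\Gamma_h=\frac{m_h^3}{48\pi\alpha_0M^2}.\label{width}
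\end{equation}
The four Higgs components have $F=x^{-1/2}$, while massless fermions and gauge fields are conformally coupled.
The total width into the SM is thus $\Gamma_h$, as in $R^2$ gravity apart from the factor $\alpha_0$ \cite{GP}.
With $g_R=106.75$ and the sudden decay approximation, entropy conservation gives
\begin{gather}
T_R=\Big(\frac{90}{\pi^2g_R}\Big)^{1/4}\sqrt{\Gamma_hM},\nonumber\\
e^{N_*}\simeq\frac{H_*}{k_*}\left[\frac{3T_R\,\sigma_{\rm now}}{4V(x_e)}\right]^{1/3},\label{TR}
\end{gather}
where $\sigma_{\rm now}=2891\,{\rm cm}^{-3}$ is the present entropy density.

For the pseudo-scalar $F=f$, and the width is $\delta^2\Gamma_h$ with
\begin{equation}
\delta=f'(1)=\frac{\nu b_0}{u_0}-\frac12-\frac{b_0}{2w_0}.\label{delta}
\end{equation}
These quanta never thermalize.
They start with $\delta^2$ times the SM energy density and form dark radiation (compare Ref.~\cite{GT}),
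\begin{equation}
\Delta N_{\rm eff}=\frac{43}{7}\Big(\frac{10.75}{g_R}\Big)^{1/3}\delta^2\simeq2.9\,\delta^2.\label{Neff}
\end{equation}

The cold component comes from misalignment \cite{mis}.
For $m_f\ll\Gamma_h$, the homogeneous field starts to move in the radiation era, when $x=1$ and $H=1/(2t)$.
For $|\theta|\ll\theta_c(1)$ it obeys $\ddot\theta+3H\dot\theta+m_f^2(\theta-\theta_0)=0$, so
\begin{equation}
\frac{\theta-\theta_0}{\theta_i-\theta_0}=\Gamma(\tfrac54)\Big(\frac{2}{m_ft}\Big)^{1/4}J_{1/4}(m_ft).
\end{equation}
At $m_ft\gg1$ the energy density is
\begin{equation}
\rho_f=\tfrac4\pi\,\Gamma(\tfrac54)^2\,m_f^{1/2}H^{3/2}(\theta_i-\theta_0)^2\propto a^{-3}.
\end{equation}
Its ratio to the entropy density is conserved, and $\Omega_ch^2=0.12$ corresponds to a ratio of $0.437\,$eV. Therefore
\begin{equation}
\frac{\Omega_ch^2}{0.12}=5.1\times10^{13}\,\mathcal F\,\frac{(\theta_i-\theta_0)^2}{M^2}\Big(\frac{m_f}{\rm eV}\Big)^{1/2}.\label{Omega}
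\end{equation}
The factor $\mathcal F=g^{3/4}/g_s$ contains the numbers of relativistic degrees of freedom at $H\sim m_f$, and lies between $0.31$ and $0.64$.

For $|\theta|\ll\theta_c$, the inflationary fluctuations satisfy
\begin{equation}
\frac{d}{dt}\big(a^3f^2\,\delta\dot\theta_k\big)+af^2k^2\,\delta\theta_k=0.
\end{equation}
Near horizon exit $f\propto a^{-p}$, with slowly varying $p=d\ln f/dN$.
The vacuum mode is then a Hankel function of index $\frac32-p$.
For $p<\frac32$ it freezes, with spectrum
\begin{equation}
\mathcal P_\theta=C\Big(\frac{H}{2\pi f}\Big)^2_{k=aH},\qquad C=\left[\frac{\Gamma(\frac32-p)}{2^p\,\Gamma(\frac32)}\right]^2.\label{Ptheta}
\end{equation}
The function $\ln C$ is convex and vanishes at $p=0$ and $p=1$.
Thus $C\le1$ for $0\le p\le1$, and $C\ge1$ for $p\le0$.
By (\ref{Omega}), the isocurvature perturbation is $\mathcal S=2\delta\theta/(\theta_i-\theta_0)$.
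Using $H_*^2=\pi^2A_srM^2/2$, we obtain
\begin{equation}
\frac{\mathcal P_{\mathcal S}}{A_s}=\frac{C\,r\,M^2}{2f_*^2(\theta_i-\theta_0)^2}.\label{iso}
\end{equation}

Equations (\ref{Neff}) and (\ref{iso}) show what is needed: $f$ must be nearly stationary in the vacuum and large during inflation.
By (\ref{kin}) and (\ref{healthy}), a large $f$ also forces $\theta_i$ to be small.

\textit{Inflaton and dark matter.}---
We impose the following observational requirements:
\begin{itemize}
\item[1)] $A_s=2.1\times10^{-9}$, $r<0.036$ \cite{BK}, and a tilt compatible with both $n_s=0.9649\pm0.0042$ from Planck \cite{Planck} and $0.9743\pm0.0034$ from the combination with ACT and baryon acoustic oscillations \cite{ACT};
\item[2)] reheating before nucleosynthesis, with $\Delta N_{\rm eff}\lesssim0.1$ \cite{Neff};
\item[3)] long-lived cold dark matter with $\Omega_ch^2=0.12$ \cite{Planck};
\item[4)] $\mathcal P_{\mathcal S}/A_s<0.04$ for uncorrelated isocurvature \cite{Planck}.
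\end{itemize}
All four can be met with torsion couplings of order one. We choose
\begin{equation}
A_1=5b_0,\quad A_2=0,\quad c_1=1,\quad c_2=5,\label{bench}
\end{equation}
and any mass in the range $10^{-16}\,{\rm eV}\le m_f\le10^{-3}\,$eV.
Then $u=4b_0$, $w=\chi$ and $Q=x-1$, so that
\begin{gather}
\alpha=1+\frac x4,\qquad f=\frac{e^{x-1}}{x},\qquad p=\frac{4}{3\alpha},\nonumber\\
\theta_c=M\sqrt{3x/8}\;e^{1-x},\qquad\delta=0.\label{closed}
\end{gather}
At large $x$ the potential approaches its plateau as $\varphi^{-2}$, like a polynomial attractor \cite{KL}.
We follow the evolution through four periods.

i) \emph{Inflation.}
The existence of this period does not depend on the slow-roll approximation.
With $y=-M^{-1}d\varphi/d\ln a$, the background equations at constant $\theta$ are
\begin{equation}
\frac{dy}{d\ln a}=\Big(3-\frac{y^2}{2}\Big)\big(\sqrt{2\epsilon}-y\big),\qquad-\frac{\dot H}{H^2}=\frac{y^2}{2}.
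\end{equation}
Here $\epsilon$ grows as $x$ falls, and reaches $1$ at $x_e=1.95$.
Before that point, a solution cannot leave the strip $0\le y\le\sqrt{2\epsilon}$.
On the lower edge $y$ increases, and on the upper edge $y$ is stationary while the edge rises.
Every solution in the strip therefore inflates, for at least
\begin{equation}
N(x)=\tfrac34\left[\tfrac18x^2+\tfrac34x-\ln x\right]_{x_e}^{x}\label{Nx}
\end{equation}
e-folds.

The function $\theta_c$ decreases with $x$ for $x>\frac12$, so condition (\ref{healthy}) is preserved as the inflaton rolls.
A small velocity of the pseudo-scalar obeys $a^3K\dot\theta={\rm const}$ and dies away, because $p<0.9$ for $x\ge x_e$.
The solutions with constant $\theta$ are thus attractors.
As usual, we assume that the attractor is reached before observable scales leave the horizon.

Equations (\ref{mh}), (\ref{spec}), (\ref{width}), (\ref{TR}) and (\ref{Nx}), with the measured $A_s$, determine $x_*$ and $B_1$.
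Substitution shows that they are satisfied by $x_*\simeq21.4$ and $B_1\simeq8.1\times10^9$.
This gives $N_*\simeq52$, $H_*\simeq9.1\times10^{-6}M$, and
\begin{equation}
n_s\simeq0.969,\qquad r\simeq0.008.\label{nsr}
\end{equation}
An error of two e-folds in $N_*$ moves $n_s$ by about $0.001$.
The tilt is within $1\sigma$ of the first value in requirement 1) and within $1.7\sigma$ of the second.

ii) \emph{Reheating.}
At $x_e$ the energy density is at most $\frac32V(x_e)<0.36V_0$, and it can only decrease.
The oscillation is therefore confined to $0.6<x<2.5$, where (\ref{healthy}) continues to hold.
We find
\begin{gather}
m_h\simeq4.2\times10^{13}\,{\rm GeV},\qquad\Gamma_h\simeq65\,{\rm GeV},\nonumber\\
T_R\simeq7\times10^9\,{\rm GeV}.
\end{gather}
Since $\delta=0$, the decay into pseudo-scalars is absent.
No fine adjustment is involved: varying $c_2$ gives $\delta=(c_2-5)/4$, and $\Delta N_{\rm eff}<0.05$ throughout $4.5\le c_2\le5.5$.
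The occupation numbers produced are of order $\delta^2H/m_h\ll1$, so there is no resonant enhancement.
Requirement 2) is met.
Up to this time, the neglected mass term changes $\theta$ by a fraction of $\theta_0$ of order $(m_f/\Gamma_h)^2<10^{-27}$.

iii) \emph{Onset of dark matter.}
By (\ref{closed}), $f_*\simeq3\times10^7$.
Condition (\ref{healthy}) at horizon exit then gives
\begin{equation}
|\theta_i|<\theta_c(x_*)\simeq4\times10^{-9}M\label{erase}
\end{equation}
for \emph{every} ghost-free initial value.
This is not a choice of small initial data.
The locally normalized field $f\theta$ may be as large as $0.13M$ at that time, and inflation shrinks it by the factor $f_*$.
The Holst term, however, puts the vacuum at $|\theta_0|=0.306M/|\gamma|$.
For $|\theta_0|\gg\theta_c(x_*)$, Eq.~(\ref{Omega}) becomes our main result,
\begin{equation}
\Omega_ch^2=0.12\,\mathcal F\Big(\frac{2.2\times10^6}{\gamma}\Big)^2\Big(\frac{m_f}{\rm eV}\Big)^{1/2}.\label{main}
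\end{equation}
The observed density is obtained for $|\gamma|\simeq1.6\times10^2$ at $m_f=10^{-16}\,$eV, rising to $|\gamma|\simeq2.2\times10^5$ at $m_f=10^{-3}\,$eV.
Throughout this range $|\theta_0|\ge1.4\times10^{-6}M$.
By (\ref{erase}), the initial value affects (\ref{main}) by less than one percent.
The harmonic approximation is accurate, since $\theta_0^2/\theta_c(1)^2=1/(4\gamma^2)\lesssim10^{-5}$.

As $0<p<1$, we have $C\le1$, and (\ref{iso}) yields
\begin{equation}
\mathcal P_{\mathcal S}/A_s\lesssim10^{-5}
\end{equation}
over the whole mass range, allowing for the error in $N_*$.
This is more than three orders of magnitude below requirement 4).

Shorter modes leave the horizon when $f$ is smaller, so we also estimate their abundance.
Let $k_m$ be the mode that reenters at $H=m_f$.
It leaves the horizon at least $25$ e-folds before inflation ends.
A mode with $k>k_m$ starts oscillating at $H=k/a$, with number density of order $H\mathcal P_\theta$.
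Its yield relative to a homogeneous field of the same amplitude is thus of order $k_m/k$, or smaller if it reenters before reheating.
Since $H_*/(2\pi|\theta_0|)\lesssim1$, each interval of $\ln k$ adds a fraction of order $f^{-2}\min(1,k_m/k)$ at most to (\ref{main}).
For $N>12$, Eqs.~(\ref{closed}) and (\ref{Nx}) give $f>700$.
For $N<12$ we have $k_m/k<10^{-5}$.
The sum over all modes is below $10^{-3}$.

iv) \emph{Late universe.}
The pseudo-scalar redshifts as pressureless matter until $\lambda$ dominates.
Its width is at most of order $m_f^3/w_0$, so its lifetime exceeds $10^{48}\,$s, which completes requirement 3).
Its mixing angle with the scalar is of order $m_f^2|\theta_0|/(m_h^2M)<10^{-50}$, so it mediates no observable fifth force.
The late evolution is that of $\Lambda$CDM.
As for any weakly coupled boson, black hole spins disfavor a band of masses around $10^{-12}\,$eV \cite{BH}.

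The measured $A_s$, $\Omega_c$ and $\Lambda$ fix $B_1$, $\gamma$ and $\lambda$.
The other conditions are strict inequalities on continuous functions of the couplings.
They therefore hold in an open neighborhood of (\ref{bench}), which includes positive $A_2$.

\textit{Comparison with the minimum model.}---
We now set $c_1=c_2=\gamma^{-1}=0$, with $A_1>b_0$ and $A_2>0$ as in Ref.~\cite{ZZW}.
Then $\nu=-1$, $u=A_1-\chi$, $\theta_0=0$, and
\begin{equation}
\alpha=\frac{A_1}{u},\qquad f^2=\frac{u^2w_0}{u_0^2\,xw}.
\end{equation}
Here $f$ decreases with $x$, and there are two independent obstructions.

First, (\ref{delta}) gives $\delta<-\frac12$.
A stable pseudo-scalar with $m_f\ll m_h$ then contributes $\Delta N_{\rm eff}>0.7$ at nucleosynthesis, and more if it has become nonrelativistic.
This conflicts with the light element abundances \cite{Neff}.

Second, the coherent mode carries too much isocurvature when $m_f\ll H_*$.
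Equation (\ref{spec}) gives $1-n_s>4b_0/(3A_1)$, so $n_s>0.95$ requires $u_0/A_1>0.96$.
Since $\alpha>1$, Eq.~(\ref{N}) with $N_*\le60$ gives $x_*<86$.
For $x>1$ we have $f^2<u/(u_0x)$ and $p<0$, so $C\ge1$ and
\begin{equation}
\frac{\mathcal P_{\mathcal S}}{A_s}>\frac{32u_0}{3A_1x_*}\,\frac{M^2}{\theta_i^2}>0.1\,\frac{M^2}{\theta_i^2}.
\end{equation}
Structure formation needs at least $m_f\gtrsim10^{-22}\,$eV \cite{mis}, for which the observed density requires $|\theta_i|<0.06M$.
The ratio then exceeds $25$, against the bound $0.04$.

A pseudo-scalar with $m_f\gtrsim10^{13}\,$GeV escapes both arguments.
However, its coupling $\sqrt{3/(16w_0)}\,J_5^\mu\partial_\mu\theta$ gives a width $9m_t^2m_f/(32\pi w_0)$ into top quarks, so it survives until today only if $A_2\gtrsim10^{20}b_0$.
We do not exclude that corner.

\textit{Conclusion and discussion.}---
We have obtained a PGG cosmology that agrees with the data on the primordial spectrum, the radiation content, and the density and adiabaticity of dark matter.
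Each addition to the minimum model has a definite role.
The coupling $c_1$ raises the tilt.
The coupling $c_2$ puts the vacuum at a minimum of $f$, which removes the dark radiation, the isocurvature and the memory of the initial value together.
The Holst term then sets the amount of dark matter.
The tensor ratio (\ref{nsr}) is within reach of planned polarization experiments, and a detection of dark matter isocurvature would rule out the parameter region studied here.

The values of $\lambda$ and $m_f$ remain inputs, and a light pseudo-scalar means $B_2=3M^2/m_f^2\gtrsim10^{61}$.
In (\ref{LG}) no symmetry protects this mass from loop corrections, because $K$ depends on $\theta$.
One can supply such a symmetry, at the price of a Lagrangian that is not polynomial in the field strengths, by adding $6\nu^2\zeta^2s^2/u$ to (\ref{aux}).
Then $W=w$ and $K=f^2$, and only $m_f$ breaks the shift symmetry of $\theta$.
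The formulas for the observables are unchanged.
The bound (\ref{erase}) is replaced by $|\theta_i|\lesssim\sqrt{2V_0}/[m_ff(x_i)]$, which says that the inflaton dominates the energy at the initial point $x_i$.
This again makes $\theta_i$ negligible over our mass range if $x_i\ge110$, that is, if inflation lasts about $1200$ e-folds or more.

Two questions remain for future work: 1) whether the symmetry breaking that produces $\lambda$ can also determine $c_1$ and $c_2$; 2) whether the parity violation of the SM can generate a Holst term of the size required by (\ref{main}).

\end{document}
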